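\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheoremstyle{citing}{}{}{}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\FM}{\mathsf{S}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
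\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title[The theta map and Humbert surfaces]{The degree of the theta map over a curve of genus 2
and Humbert surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a curve $X$ of genus 2, the theta map from the moduli space $\SU_X(r)$ to the linear system
$|r\Theta|$ is generically finite. In ranks 2, 3 and 4 its degree is 1, 2 and 30, whatever the
curve. We prove that in every higher rank the degree depends on the curve. Moreover, every curve
whose Jacobian has Picard number at least 2 is exceptional in all large ranks: along the Humbert
surface of discriminant $\Delta$, the degree is below its generic value as soon as
$r\ge 101\sqrt{\Delta}$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a smooth complex projective curve of genus 2, with Jacobian $J$, theta divisor
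$\Theta$ and principal polarization $\theta\in\NS(J)$. A general point of the moduli space
$\SU_X(r)$ of semi-stable bundles of rank $r$ and trivial determinant has a theta divisor, which is
a curve of the linear system $|r\Theta|$. The resulting rational map
\begin{equation*}
\Phi:\ \SU_X(r)\dashrightarrow |r\Theta|
\end{equation*}
is the \emph{theta map}. Its source and its target both have dimension $r^2-1$, and A. Beauville
\cite[Theorem A]{Bea06a} proved that it is generically finite for every $X$. We write $d_r(X)$ for
its degree. This number is constant on a dense Zariski open subset of the moduli space $\cM_2$ of
curves, and we call its value there $d_r$.

The problem of finding the degree is raised in \cite[(4.7)]{Bea06b}. By M. S. Narasimhan and
S. Ramanan \cite{NR69}, $d_2(X)=1$. In rank 3 the theta map is a double cover (see \cite{Las96}).
From rank 4 on it has base points, discovered by M. Raynaud \cite{Ray82}, and the degree is no longer
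an intersection number. C. Pauly \cite{Pau10} showed that the base scheme in rank 4 consists of 16
reduced points, and deduced that $d_4(X)=30$. For arbitrary $r$, S. Brivio and A. Verra \cite{BV07}
interpret the general fiber in terms of Brill--Noether theory. In the three cases just listed, the
degree is the same for all curves.

We show that this holds in no other rank, and that the degree is sensitive to every additional
divisor class on the Jacobian. The \emph{discriminant} of $\xi\in\NS(J)$ is
\begin{equation*}
\Delta(\xi)=(\xi\cdot\theta)^2-2\,\xi^2 .
\end{equation*}
It only depends on $\xi$ modulo $\ZZ\theta$, and it is positive unless $\xi\in\ZZ\theta$. Our result
is the following.

\begin{varthm}[Theorem \ref{thm:main}]
Suppose that $\NS(J)$ contains a class of discriminant $\Delta>0$. Then $d_r(X)<d_r$ in each of the
following cases:
\begin{enumerate}
\item $r(r-4)=\Delta$;
\item $r\ge 101\sqrt{\Delta}$.
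\end{enumerate}
\end{varthm}

In particular, $d_r(X)$ is independent of $X$ if and only if $r\le4$.

Raynaud's bundles are restrictions to $X$ of Fourier--Mukai transforms of powers of
$\OO_J(\Theta)$. We apply his construction to the sheaves $\cA\otimes\cI_Z$, where $Z$ is a finite
set and the class of the line bundle $\cA$ is not a multiple of $\theta$. This produces base points
which disappear when the curve moves in a general direction. The main point is then to show that one
of them turns into a new point of the \emph{general} fiber of the theta map.

\section{Notation and preliminaries}

Choose a Weierstrass point $p$, let $i:X\to J$ be the embedding $x\mapsto\OO_X(x-p)$, and take
$\Theta=i(X)$. After a twist by $\OO_X(p)$, the points of $\SU_X(r)$ are bundles with determinant
$\OO_X(rp)$. A vector bundle $E$ of rank $r$ and degree $r$ \emph{has a theta divisor} if
\begin{equation*}
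D_E=\{\alpha\in J\ :\ H^0(X,E\otimes\alpha)\ne0\}
\end{equation*}
is not all of $J$. Then $D_E$, with its determinantal structure, is a divisor of class $r\theta$,
and it belongs to $|r\Theta|$ if $\det E=\OO_X(rp)$. Such a bundle is semi-stable. It is stable if
$D_E$ is integral.

Let $\mathcal P$ be the Poincar\'e bundle on $J\times J$, normalized so that
$P_\alpha=\mathcal P|_{J\times\{\alpha\}}$ restricts to $\alpha$ on $X$. Let $\FM$ be the associated
Fourier--Mukai functor, so that the derived fiber of $\FM(\mathcal F)$ at $\alpha$ is
$R\Gamma(J,\mathcal F\otimes P_\alpha)$. We use the following results of S. Mukai \cite{Muk81}.
\begin{itemize}
\item $\FM$ is an autoequivalence of the derived category of $J$. It exchanges translations and
tensor products by elements of $\Pic^0(J)$, and $Q_x=\FM(\OO_x)$ lies in $\Pic^0(J)$ for $x\in J$.
\item If $L$ or $L^{-1}$ is ample, then $\FM(L)$ and $\FM^{-1}(L)$ are shifts of vector bundles whose
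determinants are ample or anti-ample.
\item $\FM(\OO_J(\Theta)\otimes P_\alpha^{-1})=M_\alpha^{-1}$ for a line bundle $M_\alpha$ of class
$\theta$.
\end{itemize}
By the first two, if $L$ is ample or anti-ample, the map
\begin{equation}\label{eq:isogeny}
\Pic^0(J)\to\Pic(J),\qquad P\mapsto\det\FM^{-1}(L\otimes P)
\end{equation}
is a translate of an isogeny.

For $E$ of rank and degree $r$ we put $\widehat E=\FM(i_*E)$. By Grothendieck--Riemann--Roch,
\begin{equation}\label{eq:ch}
\ch(\widehat E)=(0,-r\theta,0).
\end{equation}
If $E$ has a theta divisor, then $\widehat E=L_E[-1]$, where $L_E$ is the cokernel of an injective
map of vector bundles. For a line bundle $N$ of degree 1, the curve $D_N$ is a translate of $\Theta$
and $L_N$ is a line bundle of degree 1 on it.

We also need to move the curve. Let $(X_t,p_t)$ be a deformation of $(X,p)$ over a disc, and identify
all the spaces $H^0(J_t,\OO(r\Theta_t))$ holomorphically with
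\begin{equation*}
V=H^0(J,\OO_J(r\Theta)),\qquad \dim V=r^2 .
\end{equation*}
Let $E$ be a simple bundle with determinant $\OO_X(rp)$. It has a versal deformation $(E_u)_{u\in U}$
over this family of curves, with determinant $\OO(rp_t)$. Here $U$ is a germ of manifold of
dimension $r^2$, the map $t:U\to\CC$ is a submersion, and $U_0=\{t=0\}$ has tangent space
$H^1(X,\End_0E)$ at the origin. The determinant of the complex formed by the $\widehat E_u$ gives a
holomorphic map
\begin{equation*}
\vartheta:\ U\to V .
\end{equation*}
The section $\vartheta(u)$ is an equation of $D_{E_u}$, and it is zero if $E_u$ has no theta divisor.
Near a point $(0,\alpha)$, the complex is represented by a square matrix of size
$h^0(E\otimes\alpha)$ which vanishes at that point. Up to a unit, $\vartheta$ is the determinant of
this matrix. The derivative of the matrix along $z\in H^1(X,\End_0E)$ is the cup product
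$z:H^0(E\otimes\alpha)\to H^1(E\otimes\alpha)$.

\begin{lem}\label{lem:arc}
Let $\cA$ be a line bundle on $J$ whose class is not a multiple of $\theta$. There is a deformation
$X_t$ such that $d_r(X_t)=d_r$ for $t\neq0$, and such that $\cA$ does not extend to $J_t$ to first
order.
\end{lem}

\begin{proof}
In genus 2 the map $\mathrm{Sym}^2H^0(\omega_X)\to H^0(\omega_X^2)$ is bijective, so $X$ and
$(J,\theta)$ have the same first-order deformations. Take a basis of $T_0J$ in which the Hermitian
form of $\theta$ is the identity and that of $\cA$ is diagonal, with entries
$\lambda_1\ne\lambda_2$. The deformations of $(J,\theta)$ are given by symmetric matrices $\kappa$.
The obstruction to extending $\cA$ is the contraction of $\kappa$ with $c_1(\cA)$, which is
$(\lambda_1-\lambda_2)\kappa_{12}$ up to a nonzero constant. A general arc through $X$ therefore has
both properties.
\end{proof}

\section{Base points of Raynaud type}

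We write $(\ )^\vee$ for the derived dual. A bundle $E$ of rank and degree $r$ will be called
\emph{of Raynaud type} if there is an exact triangle
\begin{equation}\label{eq:triangle}
(\cA\otimes\cI_Z)^\vee\longrightarrow\widehat E\longrightarrow\cB\otimes\cI_{Z'}[-1],
\end{equation}
where $\cA$ and $\cB$ are line bundles on $J$, and $Z$ and $Z'$ are disjoint, reduced, finite
subschemes, possibly empty. We set $Y=Z\cup Z'$.

The triangle splits locally, because the ideal of a point has projective dimension 1. So
$\widehat E$ is locally represented by one of the matrices
\begin{equation}\label{eq:local}
(0)\ \text{ away from } Y,\qquad
\begin{pmatrix}x_1&x_2\\0&0\end{pmatrix}\ \text{ at } Z,\qquad
\begin{pmatrix}x_1&0\\x_2&0\end{pmatrix}\ \text{ at } Z',
\end{equation}
where $x_1,x_2$ are local coordinates. Hence $h^0(E\otimes\alpha)$ is 1 outside $Y$ and 2 on $Y$, and
$E$ has no theta divisor. Moreover $Y$ is defined by a Fitting ideal of $\widehat E$. Consequently,
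in a family of such bundles over a manifold with $|Y|$ constant, these Fitting subschemes form an
unramified covering of the base, and the points of $Y$ move holomorphically.

Put $W=\FM^{-1}((\cA\otimes\cI_Z)^\vee)$, and let $f:W\to i_*E$ correspond to the first arrow of
\eqref{eq:triangle}. In the next two lemmas, $E$ is simple, of Raynaud type and of determinant
$\OO_X(rp)$, so that $\cA\otimes\cB=\OO_J(r\Theta)$.

\begin{lem}\label{lem:derivative}
Let $z\in H^1(X,\End_0E)$ satisfy $d\vartheta(z)=0$. Then $i_*z\circ f$ lies in the image of the map
$\Ext^1(W,W)\to\Ext^1(W,i_*E)$ induced by $f$.
\end{lem}

\begin{proof}
Since $Z$ and $Z'$ are disjoint, the composition
\begin{equation*}
(\cA\otimes\cI_Z)^\vee\longrightarrow\widehat E\xrightarrow{\ \FM(i_*z)\ }\widehat E[1]
\longrightarrow\cB\otimes\cI_{Z'}
\end{equation*}
is an element of $H^0(J,\cI_Y(r\Theta))$. Its value at $\alpha\notin Y$ is the cup product with $z$,
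which vanishes by assumption. So the composition is zero, and we apply $\Hom(W,-)$ to the inverse
transform of \eqref{eq:triangle}.
\end{proof}

\begin{lem}\label{lem:rigid}
Assume that $\cA$ does not extend to $J_t$ to first order. Then the kernel of
$d\vartheta:T_0U\to V$ is contained in $T_0U_0$.
\end{lem}

\begin{proof}
Otherwise $E$ extends to the first-order deformation $X_\epsilon$ in such a way that $\vartheta$
vanishes on $J_\epsilon$. Let $\mathcal K$ be the cohomology sheaf in degree 0 of the corresponding
complex on $J_\epsilon$. We compute it from \eqref{eq:local}.

Away from $Y$ the deformed matrix is still $(0)$. At a point of $Z$ it has rows
$(\tilde x_1,\tilde x_2)$ and $\epsilon(c_1,c_2)$, with $x_1c_2-x_2c_1=0$. Thus $(c_1,c_2)$ is a
multiple of $(x_1,x_2)$, and the second row is a multiple of the first. So $\mathcal K$ is freely
generated by $(\tilde x_2,-\tilde x_1)$. At a point of $Z'$, for the same reason, the second column
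is $\epsilon c$ times the first for some function $c$, and $\mathcal K$ is freely generated by
$(-\epsilon c,1)$.

In each case the generator reduces to a generator of $\mathcal H^0(\widehat E)=\cA^{-1}$. So
$\mathcal K^{-1}$ is a line bundle extending $\cA$, which is excluded.
\end{proof}

We can now give a criterion for the degree to drop.

\begin{prop}\label{prop:criterion}
Let $(E_b)_{b\in T}$ be a family of bundles of Raynaud type on $X$, of rank $r\ge2$ and determinant
$\OO_X(rp)$, over a germ of manifold $(T,0)$. Suppose that $|Y_b|=\dim T=m$ for all $b$, and that
$E=E_0$ is simple. Assume the following, where $\cA$ and $Y$ refer to $E$.
\begin{enumerate}
\item[(a)] The class of $\cA$ is not a multiple of $\theta$.
\item[(b)] The kernel of $d\vartheta$ on $H^1(X,\End_0E)$ has dimension at most $m$.
\item[(c)] For each subset $Y'\subset Y$, the derivative $T_0T\to\bigoplus_{y\in Y'}T_yJ$ has rank
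at least $|Y'|$.
\item[(d)] $Y$ imposes independent conditions on $|r\Theta|$. For a general choice of tangent
directions at the points of $Y$, some curve of $|r\Theta|$ passes smoothly through $Y$ with these
directions.
\item[(e)] $\Hom(E_b,F)=0$ for all $b$ and all stable $F\in\SU_X(r)$ having a theta divisor.
\end{enumerate}
Then $d_r(X)<d_r$.
\end{prop}

\begin{proof}
Choose $X_t$ as in Lemma \ref{lem:arc}, and let $\vartheta:U\to V$ be attached to $E$.

\medskip\noindent
\textbf{Step 1:} the derivative of $\vartheta$. By (c) with $Y'=Y$, every nonzero tangent vector of
$T$ moves the Fitting subscheme $Y$. So the classifying map $T\to U_0$ is an immersion, and we regard
$T$ as a submanifold of $U_0$ on which $\vartheta$ vanishes. By (b) and Lemma \ref{lem:rigid}, the
kernel of $d\vartheta_0$ on $T_0U$ is exactly $T_0T$.

For $b\in T$ and $y\in Y_b$, the function $\vartheta$ is locally the determinant of a $2\times2$
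matrix vanishing at $(b,y)$. Therefore
\begin{equation}\label{eq:image}
\mathrm{Im}(d\vartheta_b)\subset H^0(J,\cI_{Y_b}(r\Theta)).
\end{equation}
For $b=0$ both sides have dimension $r^2-m$, by (d), so they are equal.

Choose coordinates $(b,n)$ on $U$, with $n\in\CC^{r^2-m}$, such that $T=\{n=0\}$ and $t$ is one of
the coordinates of $n$. The map
\begin{equation*}
\Psi_s(b,n)=s^{-1}\vartheta(b,sn)
\end{equation*}
extends holomorphically to $s=0$, where $\Psi_0(b,n)=d\vartheta_b(n)$.

\medskip\noindent
\textbf{Step 2:} $\Psi_0$ is a local isomorphism at some point. We use R. Rado's theorem
\cite{Rad42}: finitely many linear subspaces have linearly independent representatives if any $k$ of
them span a space of dimension at least $k$, for all $k$. We apply it to the images of the spaces
$T_y^*J$ in $T_0^*T$. By (c), general covectors at the points of $Y$ pull back to a basis of
$T_0^*T$.

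By (d), there is then a section $\sigma\in H^0(J,\cI_Y(r\Theta))$ for which
\begin{equation}\label{eq:transversal}
T_0T\to\CC^Y,\qquad \dot b\mapsto\bigl(d\sigma_y(\dot y)\bigr)_{y\in Y}
\end{equation}
is bijective. This is an open condition on $\sigma$. By Step 1 we may thus assume that
$\sigma=\Psi_0(0,n_0)$ with $t(n_0)\ne0$.

Let $(\dot b,\dot n)$ be in the kernel of $d\Psi_0$ at $(0,n_0)$. By \eqref{eq:image}, the section
$\Psi_0(b,n)$ vanishes on $Y_b$. Differentiating this identity gives $d\sigma_y(\dot y)=0$ for all
$y\in Y$. So $\dot b=0$ by \eqref{eq:transversal}, and then $\dot n=0$ by Step 1. As source and
target have dimension $r^2$, the claim follows.

\medskip\noindent
\textbf{Step 3:} a new point in the fiber. Since $\Psi_0$ is open near $(0,n_0)$, we can replace this
point by a nearby point $(b_1,n_1)$ for which $\sigma=\Psi_0(b_1,n_1)$ is general in $V$. The curve
$\{\sigma=0\}$ is then smooth and irreducible, and the fiber of $\Phi$ over it consists of $d=d_r(X)$
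stable bundles $F_1,\dots,F_d$ at which $\Phi$ is \'etale. Let $D_t\subset J_t$ be the curve defined
by $\sigma$. By the implicit function theorem, the $F_j$ deform to distinct points $F_{j,t}$ of
$\SU_{X_t}(r)$ over $D_t$, at which the theta map is \'etale.

The implicit function theorem also gives a solution $(b(s),n(s))$ of $\Psi_s(b,n)=\sigma$ starting at
$(b_1,n_1)$. Put $u(s)=(b(s),sn(s))$, so that
\begin{equation*}
\vartheta(u(s))=s\sigma,\qquad t(u(s))=s\,t(n(s)).
\end{equation*}
Fix a small $s\neq0$ and let $t=t(u(s))$, which is nonzero. The bundle $E_{u(s)}$ on $X_t$ has the
integral theta divisor $D_t$, so it is stable. Like $\Psi_s$, the map $\vartheta$ is a local
isomorphism at $u(s)$. The curve $\vartheta^{-1}(\CC\sigma)$ is transverse there to the fiber of $t$,
because $t(n_1)\neq0$. Hence the theta map of $X_t$ is \'etale at $E_{u(s)}$.

Finally, $\Hom(E_{u(s)},F_{j,t})=0$ by (e) and semicontinuity. The theta map of $X_t$ is therefore
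\'etale at $d+1$ distinct points of one fiber, and $d_r=d_r(X_t)\ge d+1$.
\end{proof}

\section{Base points given by ideal sheaves}\label{sec:even}

In this section $A\in\NS(J)$ is a class such that $A-\theta$ is ample. We put
\begin{equation*}
r=A\cdot\theta,\qquad \ell=\tfrac12A^2-r,
\end{equation*}
so that $\chi(A)=\ell+r$ and $\chi(A-\theta)=\ell+1$. If $\ell>0$ we assume in addition that
$A-2\theta$ is ample. A tensor product of two ample line bundles on an abelian variety is globally
generated, so in that case all line bundles of class $A$ or $A-\theta$ are globally generated.

Let $\cH$ be the variety of pairs $(\cA,Z)$, where $\cA$ has class $A$ and $Z\subset J$ consists of
$\ell$ distinct points. For such a pair we set
\begin{equation*}
W=\FM^{-1}\bigl((\cA\otimes\cI_Z)^\vee\bigr).
\end{equation*}
Translating the pair amounts to tensoring $W$ by an element of $\Pic^0(J)$. We want to restrict $W$
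to $X$, and we begin with two facts about general points.

\begin{lem}\label{lem:codim}
Let $L$ be ample and globally generated on $J$, with $h^0(L)\ge\ell+1$. The $\ell$-tuples of distinct
points which fail to impose independent conditions on $|L|$ have codimension at least 2 in $J^\ell$.
\end{lem}

\begin{proof}
The system $|L|$ maps $J$ finitely onto a nondegenerate surface in $\PP^n$, with $n\ge\ell$. A
general $\PP^{n-2}$ meets this surface in a finite set which spans it. So the span of at most $n-1$
general points of the surface meets it in a finite set.

In a dependent tuple, let $z_j$ be the first point whose image lies in the span of the images of the
preceding ones. If $(z_1,\dots,z_{j-1})$ is general, there are finitely many choices for $z_j$.
Otherwise $(z_1,\dots,z_{j-1})$ lies in a proper closed subset, and $z_j$ lies on a curve.
\end{proof}

\begin{lem}\label{lem:jets}
Let $k$ be a positive integer with $\ell\le k^2$. Let $Z$ and $Z'$ be disjoint sets of $\ell$ points,
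each of which is very general in $\Hilb^\ell(J)$. Then $H^1(J,L\otimes\cI_{Z\cup Z'}^2)=0$ for every
line bundle $L$ of class $n\theta$ with $n>6k$.
\end{lem}

\begin{proof}
Let $\Gamma\subset J[k]$ be a maximal isotropic subgroup. It has order $k^2$, and $k\theta$ is the
pull-back of an ample class on $J/\Gamma$. Seshadri constants on abelian varieties are at least 1
\cite[\S5.3]{Laz04}. So $k\theta-\sum_{z\in\Gamma}e_z$ is nef on the blow-up of $\Gamma$, where the
$e_z$ are the exceptional curves. The same then holds for $\ell$ of the points of $\Gamma$, hence for
$\ell$ very general points \cite[Proposition 1.4.14]{Laz04}.

We apply this to $Z$ and to $Z'$ separately. On the blow-up of $Z\cup Z'$, the class
$n\theta-3\sum e_z$ is therefore nef and big. The canonical class is $\sum e_z$, and the
Kawamata--Viehweg vanishing theorem gives the result.
\end{proof}

\begin{prop}\label{prop:construction}
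For $(\cA,Z)$ in a dense open subset of $\cH$ which is invariant under translations, $W$ is a sheaf,
locally free of rank $r$ near $\Theta$, and
\begin{equation}\label{eq:WTheta}
\FM(W(-\Theta))=\cB\otimes\cI_{Z'}[-2].
\end{equation}
Here $\cB$ is an ample line bundle of class $r\theta-A$, and $Z'$ is a subscheme of length $\ell$
disjoint from $Z$. The bundle $R=W|_X$ has degree $r$, and $\widehat R$ fits in a triangle
\eqref{eq:triangle}.
\end{prop}

\begin{proof}
Since $\FM$ is an equivalence, and by Serre duality, we have for $x,\alpha\in J$
\begin{align*}
R\Hom(W,\OO_x)&=R\Gamma(\cA\otimes Q_x\otimes\cI_Z),\\
R\Gamma(W(-\Theta)\otimes P_\alpha)&=R\Hom\bigl(M_\alpha^{-1},(\cA\otimes\cI_Z)^\vee\bigr)
=R\Gamma(\cA\otimes M_\alpha^{-1}\otimes\cI_Z)^*[-2].
\end{align*}
Consider the pairs for which $Z$ imposes independent conditions on the following linear systems:
\begin{itemize}
\item $|\cA\otimes Q_x|$ for all $x\in\Theta$;
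\item $|\cA\otimes M_\alpha^{-1}|$ for all but finitely many $\alpha\in J$;
\item $|\cA\otimes M_\alpha^{-1}|$ for all $\alpha\in Z$.
\end{itemize}
These are open conditions, which are empty if $\ell=0$. The first two hold for general $Z$ by Lemma
\ref{lem:codim}, as $\Theta$ and $J$ have dimensions 1 and 2. The third holds for general $Z$ because
$\cA\otimes M_\alpha^{-1}$ is globally generated and has $\ell+1$ sections, so that $\alpha$ and
$\ell-1$ general points impose independent conditions on it.

For such a pair, $W$ is locally a complex of vector bundles in degrees $-1$ and 0, and it is a vector
bundle of rank $r$ near $\Theta$. So it is a sheaf. Likewise $\FM(W(-\Theta))[2]$ is a sheaf of
projective dimension at most 1, which is a line bundle outside a finite set disjoint from $Z$. It is
therefore torsion-free, and \eqref{eq:WTheta} follows. The triangle is the transform of
\begin{equation}\label{eq:restriction}
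0\to W(-\Theta)\to W\to i_*R\to0 .
\end{equation}
It shows that $\widehat R$ has rank 0, that is, $\deg R=r$. By \eqref{eq:ch}, $\cB$ has class
$r\theta-A$. This class has the same square and the same degree as $A$, so it is ample, and
\eqref{eq:ch} also gives $\mathrm{length}(Z')=\ell$. All the conclusions are preserved by
translations, so we may enlarge the open set to an invariant one.
\end{proof}

We call the pairs in this open subset \emph{good}. For a good pair and a vector bundle $G$ on $X$,
adjunction gives
\begin{equation}\label{eq:adjunction}
\Ext^q_J(W,i_*G)=\Ext^q_X(R,G).
\end{equation}
We also have $\Hom(W,W)=\CC$ and
\begin{equation}\label{eq:ext1}
\dim\Ext^1(W,W)=\dim\Ext^1(\cI_Z,\cI_Z)=2\ell+2 .
\end{equation}

\begin{lem}\label{lem:simple}
For a good pair, $R$ is simple, and $\Hom(R,F)=0$ for every bundle $F$ having a theta divisor.
\end{lem}

\begin{proof}
By \eqref{eq:WTheta},
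\begin{equation*}
R\Hom(W,W(-\Theta))=R\Gamma(\cA\otimes\cB\otimes\cI_{Z\cup Z'})[-2],
\end{equation*}
so $\Ext^1(W,W(-\Theta))=0$. By \eqref{eq:restriction} and \eqref{eq:adjunction}, $\Hom(R,R)$ is then
a quotient of $\Hom(W,W)=\CC$. Next,
\begin{equation*}
\Hom(R,F)=\Hom\bigl((\cA\otimes\cI_Z)^\vee,L_F[-1]\bigr)
=H^{-1}\bigl(J,\cA\otimes\cI_Z\otimes^{L}L_F\bigr).
\end{equation*}
An injective map of vector bundles stays injective after tensoring with the torsion-free sheaf
$\cI_Z$. So $\cI_Z\otimes^LL_F$ is a sheaf, and the last group vanishes.
\end{proof}

We now fix the determinant. Let $\cH_0\subset\cH$ be defined by $(\det W)|_X=\OO_X(rp)$. Tensoring
$W$ by $P_\beta$ multiplies this determinant by $\beta^r$. So the translation map
$J\times\cH_0\to\cH$ is finite and \'etale, and good pairs are dense in $\cH_0$.

\begin{lem}\label{lem:etale}
The variety $\cH_0$ is smooth of dimension $2\ell$. At a very general point of $\cH_0$, each of $Z$
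and $Z'$ is a very general point of $\Hilb^\ell(J)$, and the two maps to $\Hilb^\ell(J)$ which they
define are \'etale.
\end{lem}

\begin{proof}
Up to a factor depending only on $Z$, the determinant of $W$ is $\det\FM^{-1}(\cA^{-1})$. By
\eqref{eq:isogeny}, $\cH_0$ is a finite \'etale cover of the variety of sets $Z$.

In the same way, \eqref{eq:WTheta} and \eqref{eq:isogeny} show that on the good part of $\cH_0$ the
subscheme $Z'$ determines $\cB$ up to finitely many choices. The pair $(\cB,Z')$ determines $W$, and
hence $(\cA,Z)$. So the morphism given by $Z'$ has finite fibers. As $\Hilb^\ell(J)$ is irreducible
of dimension $2\ell$, this morphism is dominant and generically \'etale on every component.
\end{proof}

In particular $Z'$ is reduced near such a point, and $R$ is of Raynaud type.

\begin{prop}\label{prop:even}
Suppose that $A\notin\ZZ\theta$. Suppose also that $\ell=0$, or that $\ell\le k^2$ and $r>6k$ for
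some positive integer $k$. Then $d_r(X)<d_r$.
\end{prop}

\begin{proof}
We apply Proposition \ref{prop:criterion} to the bundles $R$, where $T$ is the germ of $\cH_0$ at a
very general point and $m=2\ell$. Condition (a) is our assumption. Simplicity and (e) are Lemma
\ref{lem:simple}.

By Lemma \ref{lem:derivative} and \eqref{eq:adjunction}, the kernel in (b) lies in the image of
$\Ext^1(W,W)\to\Ext^1(R,R)$. This image has dimension at most $2\ell+2$, and it contains the
two-dimensional space $H^1(\OO_X)\cdot\mathrm{id}$. Its traceless part thus has dimension at most
$2\ell$.

By Lemma \ref{lem:etale}, the rank in (c) is at least
\begin{equation*}
2\max\bigl(|Y'\cap Z|,\,|Y'\cap Z'|\bigr)\ge|Y'| .
\end{equation*}
Finally, (d) is empty if $\ell=0$. Otherwise Lemma \ref{lem:jets} shows that the first-order jets of
a section of $\OO_J(r\Theta)$ along $Y$ can be prescribed freely.
\end{proof}

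\section{Extension by a line bundle}\label{sec:odd}

The rank $A\cdot\theta$ has the parity of $\Delta(A)$, so for some curves the previous section only
reaches even ranks. We now pass from $r$ to $r+1$, keeping the same notation and assumptions.

\begin{prop}\label{prop:odd}
Suppose that $A\notin\ZZ\theta$, and that $\ell\le k^2$ and $r-1>6k$ for some positive integer $k$.
Then $d_{r+1}(X)<d_{r+1}$.
\end{prop}

Let $h\in\cH_0$ be very general, with bundle $R_h$ and finite set $Y_h$. For $\beta\in J$ we put
\begin{equation*}
R=R_h\otimes\beta,\qquad N=\OO_X(p)\otimes\beta^{-r}.
\end{equation*}
From here on $W,\cA,\cB,Z,Z'$ refer to $R$. We have $Z\cup Z'=Y_h-\beta$ and $D_N=\Theta+r\beta$. We
take $\beta$ general, so that these two sets are disjoint. The bundles we use are the extensions
\begin{equation}\label{eq:extension}
0\to R\to E\to N\to0,
\end{equation}
which have determinant $\OO_X((r+1)p)$. Three lemmas will verify the hypotheses of Proposition
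\ref{prop:criterion} for them.

\begin{lem}\label{lem:extension}
We have $\Hom(N,R)=0$ and $\Ext^1(N,R)=H^0(D_N,G)$, for a line bundle $G$ of degree $r+1$ on $D_N$.
Let $e$ be a nonzero class whose divisor of zeros $Z_e\subset D_N$ is reduced. Then the corresponding
bundle $E$ is simple and of Raynaud type, with the same $\cA$ and $Z$ as $R$, and with $Z'$ replaced
by $Z'\cup Z_e$.
\end{lem}

\begin{proof}
We have $i^!(W(-\Theta))=R[-1]$. By duality for $i$, the connecting map of \eqref{eq:restriction}
induces an isomorphism
\begin{equation*}
\Ext^1_X(N,R)\cong\Ext^2_J(i_*N,W(-\Theta))=\Ext^1_J(L_N,\cB\otimes\cI_{Z'}).
\end{equation*}
Since $D_N$ avoids $Z'$, the last space is $H^0(D_N,G)$ with
$G=L_N^{-1}\otimes\cB(D_N)|_{D_N}$. The degree of $G$ is $-1+r+2$, so $h^0(G)=r$. As $\chi(N,R)=-r$,
we get $\Hom(N,R)=0$. By Lemma \ref{lem:simple}, $\Hom(R,N)=0$ and $R$ is simple. Hence every
non-split extension \eqref{eq:extension} is simple.

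The cone of $(\cA\otimes\cI_Z)^\vee\to\widehat R\to\widehat E$ is $\cC[-1]$, where
\begin{equation*}
0\to\cB\otimes\cI_{Z'}\to\cC\to L_N\to0
\end{equation*}
is, up to sign, the extension given by $e$. Near a point of $D_N$, the sheaf $\cC$ is the cokernel of
the map $\OO\to\OO^2$ whose components are an equation of $D_N$ and a local lift of $e$. So $\cC$ is
torsion-free, and $\cC=\cB(D_N)\otimes\cI_{Z'\cup Z_e}$.
\end{proof}

The line bundle $G$ is very ample, and we choose $e$ general. Let $T$ be the germ at this point of
the variety of triples $(h,\beta,[e])$, and put $Y=Z\cup Z'\cup Z_e$. Then
\begin{equation*}
\dim T=2\ell+2+(r-1)=|Y| .
\end{equation*}

\begin{lem}\label{lem:motion}
For every $Y'\subset Y$, the derivative $T_0T\to\bigoplus_{y\in Y'}T_yJ$ has rank at least $|Y'|$.
\end{lem}

\begin{proof}
Let $Y_1,Y_2,Y_3$ be the intersections of $Y'$ with $Z,Z',Z_e$. The argument is symmetric in $Z$ and
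$Z'$, so assume that $|Y_1|\ge|Y_2|$. By Lemma \ref{lem:etale}, $T_0T$ surjects onto
$\bigoplus_{y\in Z}T_yJ$. The kernel $K$ is an extension of the plane of variations $\dot\beta$ by the
space of variations of $[e]$ alone. It is enough to show that $K\to\bigoplus_{y\in Y_3}T_yJ$ has rank
at least $|Y_3|$.

A variation of $[e]$ alone moves $y\in Z_e$ along $D_N$, with velocity a fixed nonzero multiple of
$\dot e(y)$. By the general position theorem \cite[Ch.~III, \S1]{ACGH85}, any $r-1$ points of $Z_e$
impose independent conditions on $|G|$. So these variations give the rank $\min(|Y_3|,r-1)$, inside
the tangent lines to $D_N$.

A variation $\dot\beta$ translates $D_N$ by $r\dot\beta$. So the component of the motion of $y$ normal
to $D_N$ is the normal component of $r\dot\beta$. The Gauss map of $D_N$ has degree 2, so these normal
components add 2 to the rank as soon as $|Y_3|\ge3$. Since $|Y_3|\le r+1$, the lemma follows.
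\end{proof}

\begin{lem}\label{lem:directions}
The set $Y$ satisfies condition (d) of Proposition \ref{prop:criterion} for $|(r+1)\Theta|$.
\end{lem}

\begin{proof}
Put $L=\OO_J((r+1)\Theta)$ and $L'=L(-D_N)$. On $D_N$, the line bundles $L(-Z_e)$ and $L'(-Z_e)$ have
degrees $r+1$ and $r-1$, so they have no $H^1$. By Lemma \ref{lem:jets}, neither have
$L'\otimes\cI^2_{Z\cup Z'}$ and $L'(-D_N)\otimes\cI^2_{Z\cup Z'}$. Restricting to $D_N$, we obtain
\begin{equation*}
H^1\bigl(L\otimes\cI^2_{Z\cup Z'}\otimes\cI_{Z_e}\bigr)
=H^1\bigl(L'\otimes\cI^2_{Z\cup Z'}\otimes\cI_{Z_e}\bigr)=0 .
\end{equation*}
The first vanishing shows that $Y$ imposes independent conditions on $|L|$.

The bundle $L|_{D_N}(-Z_e)$ is globally generated and $H^1(J,L')=0$. So there is a section
$\sigma_0\in H^0(J,L)$ whose restriction to $D_N$ has simple zeros along $Z_e$. Let $\vartheta_N$ be
an equation of $D_N$, and consider $\sigma=\sigma_0+\vartheta_N\tau$ with $\tau\in H^0(J,L')$. By the
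second vanishing, we can prescribe the first-order jets of $\tau$ on $Z\cup Z'$ together with its
values on $Z_e$. We can therefore make $\{\sigma=0\}$ pass smoothly through $Y$, with any directions
at $Z\cup Z'$ and any directions transverse to $D_N$ at $Z_e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:odd}]
We apply Proposition \ref{prop:criterion} in rank $r+1$, with $m=2\ell+r+1$. After the three lemmas,
only (b) and (e) remain.

If $F\in\SU_X(r+1)$ is stable and has a theta divisor, then $\Hom(N,F)=0$ by stability, and
$\Hom(R,F)=0$ by Lemma \ref{lem:simple}. This gives (e).

For (b), consider the classes in $\Ext^1(E,E)$ whose restriction to $\Ext^1(R,E)$ comes from
$\Ext^1(W,W)$. The kernel of this restriction is a quotient of $\Ext^1(N,E)$. We have $\Hom(N,E)=0$,
because $\Hom(N,R)=0$ and \eqref{eq:extension} does not split. So $\Ext^1(N,E)$ has dimension $r+1$.
By \eqref{eq:ext1}, our classes form a space of dimension at most $m+2$. This space contains
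$H^1(\OO_X)\cdot\mathrm{id}$, and by Lemma \ref{lem:derivative} its traceless part contains the
kernel of $d\vartheta$. This proves (b).
\end{proof}

\section{End of the proof and Humbert surfaces}

\begin{thm}\label{thm:main}
Suppose that $\NS(J)$ contains a class of discriminant $\Delta>0$. Then $d_r(X)<d_r$ in each of the
following cases:
\begin{enumerate}
\item $r(r-4)=\Delta$;
\item $r\ge 101\sqrt{\Delta}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\xi$ be the given class. What is left is to choose $A$.

\medskip\noindent
\textbf{Case 1:} $r(r-4)=\Delta$. The integers $\xi\cdot\theta$, $\Delta$ and $r$ have the same parity.
Adding a multiple of $\theta$ to $\xi$, we get a class $A\notin\ZZ\theta$ with $A\cdot\theta=r$. Then
$A^2=(r^2-\Delta)/2=2r$, so $\ell=0$. The class $A-\theta$ has square 2 and degree $r-2>0$, so it is
ample. Proposition \ref{prop:even} applies.

\medskip\noindent
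\textbf{Case 2:} $r\ge101\sqrt\Delta$. It suffices to treat the ranks $r$ and $r+1$ for every even
$r\ge100\sqrt\Delta$. The class $\eta=2\xi-(\xi\cdot\theta)\theta$ satisfies $\eta\cdot\theta=0$ and
$\eta^2=-2\Delta$. Let $j$ be the largest integer such that $\lambda=r/2-j\sqrt\Delta$ is greater than
2. Then $j\ge1$ and $\lambda\le2+\sqrt\Delta$. We take
\begin{equation*}
A=\frac r2\,\theta+j\eta .
\end{equation*}
This class is not a multiple of $\theta$, and $A\cdot\theta=r$. The class $A-2\theta$ has positive
degree, and it has positive square because $\lambda>2$. So it is ample. Moreover
\begin{equation*}
\ell=\lambda(r-\lambda)-r<(\lambda-1)\,r\le2r\sqrt\Delta\le\frac{r^2}{50}.
\end{equation*}
For $k=\lceil r/7\rceil$ we have $\ell\le k^2$ and $6k<6r/7+6<r-1$. Propositions \ref{prop:even} and
\ref{prop:odd} give the result in ranks $r$ and $r+1$.
\end{proof}

For a positive integer $\Delta\equiv0,1\pmod4$, the \emph{Humbert surface} $H_\Delta$ parametrizes the
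principally polarized abelian surfaces having a class of discriminant $\Delta$ which is primitive
modulo $\ZZ\theta$. These are nonempty, irreducible and pairwise distinct surfaces. The products of
elliptic curves form $H_1$, so the general point of any other $H_\Delta$ is a Jacobian (see
\cite[Ch.~IX]{vdG88}).

\begin{cor}
The degree of the theta map $\SU_X(r)\dashrightarrow|r\Theta|$ is the same for all curves $X$ of
genus 2 if and only if $r\le4$.
\end{cor}

\begin{proof}
For $r\le4$, see \cite{NR69}, \cite{Las96} and \cite{Pau10}. For $r\ge5$, the integer $r(r-4)$ is at
least 5 and is congruent to 0 or 1 modulo 4. We apply the first case of Theorem \ref{thm:main} to a
Jacobian in $H_{r(r-4)}$.
\end{proof}

\begin{cor}
If $d_r(X)=d_r$ for infinitely many $r$, then $\NS(J)=\ZZ\theta$. Moreover, the number of irreducible
components of the closure of $\{X: d_r(X)<d_r\}$ in $\cM_2$ grows at least quadratically with $r$.
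\end{cor}

\begin{proof}
The first assertion follows from the second case of Theorem \ref{thm:main}. The closure in question
is a proper closed subset of the threefold $\cM_2$. It contains the surface $H_\Delta\cap\cM_2$
whenever $4\le\Delta\le(r/101)^2$, so each of these surfaces is one of its components.
\end{proof}

\begin{rmk}
Base points obtained from Fourier--Mukai transforms go back to \cite{Ray82}, and they are studied
further by G. Hein in \cite{Hei07}. For $A=2\theta$, Section \ref{sec:even} gives back Raynaud's
bundles of rank 4, whose effect on the degree is the subject of \cite{Pau10}. They exist on every
curve, so they do not make the degree vary. The passage from $Z$ to $Z'$ is a variant of the
theta-duality of G. Pareschi and M. Popa \cite{PP08}. It is also an instance of the correspondences
between moduli spaces of sheaves on an abelian surface which come from derived equivalences, as
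studied by S. Yanagida and K. Yoshioka \cite{YY13}.

We do not compute $d_r$ here, and we have not tried to optimize the constant 101. Nor do we know
whether the degree can drop at a curve with $\NS(J)=\ZZ\theta$.
\end{rmk}

\begin{thebibliography}{ACGH85}

\bibitem[ACGH85]{ACGH85} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of
algebraic curves I}, Springer, 1985.

\bibitem[Bea06a]{Bea06a} A. Beauville, \emph{Vector bundles and theta functions on curves of genus 2
and 3}, Amer. J. Math. 128 (2006); arXiv:math/0406030.

\bibitem[Bea06b]{Bea06b} A. Beauville, \emph{Vector bundles on curves and theta functions}, Adv.
Stud. Pure Math. 45 (2006); arXiv:math/0502179.

\bibitem[BV07]{BV07} S. Brivio and A. Verra, \emph{The Brill--Noether curve of a stable vector bundle
on a genus two curve}, in Algebraic cycles and motives, vol.~2, Cambridge Univ. Press, 2007;
arXiv:math/0510256.

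\bibitem[vdG88]{vdG88} G. van der Geer, \emph{Hilbert modular surfaces}, Springer, 1988.

\bibitem[Hei07]{Hei07} G. Hein, \emph{Raynaud's vector bundles and base points of the generalized
theta divisor}, Math. Z. 257 (2007).

\bibitem[Las96]{Las96} Y. Laszlo, \emph{Local structure of the moduli space of vector bundles over
curves}, Comment. Math. Helv. 71 (1996).

\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Muk81]{Muk81} S. Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to
Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem[NR69]{NR69} M. S. Narasimhan and S. Ramanan, \emph{Moduli of vector bundles on a compact
Riemann surface}, Ann. of Math. 89 (1969).

\bibitem[PP08]{PP08} G. Pareschi and M. Popa, \emph{Generic vanishing and minimal cohomology classes
on abelian varieties}, Math. Ann. 340 (2008).

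\bibitem[Pau10]{Pau10} C. Pauly, \emph{Rank four vector bundles without theta divisor over a curve of
genus two}, Adv. Geom. 10 (2010); arXiv:0804.3001.

\bibitem[Rad42]{Rad42} R. Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942).

\bibitem[Ray82]{Ray82} M. Raynaud, \emph{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc.
Math. France 110 (1982).

\bibitem[YY13]{YY13} S. Yanagida and K. Yoshioka, \emph{Semi-homogeneous sheaves, Fourier--Mukai
transforms and moduli of stable sheaves on abelian surfaces}, J. Reine Angew. Math. 684 (2013).

\end{thebibliography}

\end{document}
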